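\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\cov}{\mathbb{C}ov}
\DeclareMathOperator{\var}{\mathbb{V}ar}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\cheb}{\mathsf{T}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\allowdisplaybreaks

\begin{document}

\title[Computing the expected supremum of fBm]{Computing the expected supremum of fractional Brownian motion and Pickands constants in subexponential time}
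\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every Hurst index $H\in(0,1)$, the expected supremum of drifted fractional Brownian motion over a finite or infinite horizon can be computed to $n$ binary digits by a deterministic algorithm in time $\exp(O(\sqrt{n\log n}))$. The same holds for ruin probabilities and for Pickands constants. A guaranteed error $\ep$ thus costs less than any positive power of $1/\ep$, whereas the existing simulation methods cost at least of order $\ep^{-2}$. The results follow from a cubature formula with positive weights, which writes the probability of staying below an analytic boundary as a short sum of finite-dimensional densities of the process. The nodes and weights do not depend on the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{B_H(t),t\in\R\}$ denote fractional Brownian motion (fBm) of Hurst index $H\in(0,1)$. This is the continuous centred Gaussian process with $B_H(0)=0$ and
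\[
\e\big(B_H(t)-B_H(s)\big)^2=|t-s|^{2H},\qquad s,t\in\R.
\]
We are interested in the expected supremum
\[
\mathscr M_H(T,a):=\e\Big(\sup_{t\in[0,T]}\{B_H(t)-at\}\Big),
\]
where either $T\in(0,\infty)$ and $a\in\R$, or $T=\infty$ and $a>0$, and in the Pickands constant
\[
\mathcal H_{2H}:=\lim_{T\to\infty}\frac1T\,\e\Big(\sup_{t\in[0,T]}\exp\big\{\sqrt2B_H(t)-t^{2H}\big\}\Big).
\]
The number $\mathscr M_H(\infty,a)$ is the mean stationary workload of a queue fed by fBm, and $\mathcal H_{2H}$ enters the tail asymptotics of Gaussian suprema \cite{Pickands}. For $H\neq\tfrac12$ no formula is known for either. There are bounds \cite{BMNZ1,BMNZ2,BDM} and first-order expansions at $H=\tfrac12$ \cite{BDR,DRW}, but results of this kind have a fixed accuracy.

Arbitrary accuracy has been sought by simulation. A grid of $N$ points leaves a bias of order $N^{-H}$ up to logarithms \cite{BMNZ1}, so crude Monte Carlo needs about $\ep^{-2-1/H}$ operations for a root mean square error $\ep$. Multilevel estimators reduce this to roughly $\ep^{-2}$ when $H>\tfrac12$ \cite{CDN}, and adaptive bisection makes individual samples cheap \cite{WW}. The estimation of Pickands constants was listed as an open problem in \cite{DM}. Dieker \& Yakir \cite{DY} found a reliable Monte Carlo estimator, which was analysed further in \cite{BJ}. All these methods average independent samples, so their cost is at least of order $\ep^{-2}$ and their guarantee is statistical. General deterministic methods are slower still. The running time of Meka's scheme \cite{Meka} is exponential in a power of $1/\ep$, and quadrature rules designed for all Lipschitz functionals converge at a logarithmic rate \cite{CDMR}.

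Our starting point is the work of Bisewski \cite{Bis}. He used a coupling built on the Mandelbrot \& van Ness representation to derive an explicit lower bound for $\mathscr M_H(T,a)$. In his experiments with $H<\tfrac12$, this bound was closer to the truth than simulation on $2^{16}$ points. It is natural to ask whether a deterministic calculation can outperform simulation for every $H$ as $\ep\downarrow0$.

In this work we prove that it can. For every $H\in(0,1)$, both $\mathscr M_H(T,a)$ and $\mathcal H_{2H}$ can be enclosed in an interval of length $\ep$ in time
\[
\exp\Big(O\big(\sqrt{\log(1/\ep)\log\log(1/\ep)}\big)\Big)=\ep^{-o(1)};
\]
see Theorem~\ref{thm:constants}. To our knowledge, no method of cost $o(\ep^{-2})$, deterministic or randomized, was available for any $H\neq\tfrac12$.

The idea is as follows; put $\ep=2^{-n}$. A path that stays below a boundary rarely comes close to it, so the event of staying below can be decided from $n^{O(1)}$ adaptively chosen points. Wherever the path is far from the boundary, these points leave a gap. Across a gap, the rest of the path influences a group of points only through an analytic function, and $\exp(O(\sqrt{n\log n}))$ numbers suffice to describe this influence. Hence all possible groups of points in an interval can be replaced by a short list of representatives. By stationarity of increments, only $n^{O(1)}$ such lists are needed.

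Several ingredients are borrowed. Refinement near the boundary is used for sampling in \cite{WW}. Hierarchical far-field expansions go back to \cite{GR}, and were applied to truncated normal vectors of low-rank structure in \cite{Huang}. Shortening a positive cubature formula by Carath\'eodory's theorem is the recombination of \cite{LL}. Counting monomials of bounded weighted degree is familiar from the approximation of analytic functions of infinitely many variables \cite{GO}. What is new is their use for a hard barrier in continuous time. This rests on cutting the path at its gaps, and on a \emph{relative} error bound which is uniform over everything outside an interval.

The paper is arranged as follows. Section~\ref{s:prelim} collects Gaussian estimates, describes fBm conditioned on the outside of an interval, and proves a recombination lemma. The main results are stated in Section~\ref{s:main}. Section~\ref{s:scheme} describes the algorithm, and Section~\ref{s:proofs} contains the proofs. Appendix~\ref{a:special} recalls some classical facts, and Appendix~\ref{a:calc} deals with finite precision.

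\section{Preliminaries}\label{s:prelim}

Throughout, $H\in(0,1)$ and an integer $q\geq1$ are fixed, $B:=B_H$, and $n$ is a sufficiently large integer. The constants $c,C>0$, and those implied by $O(\cdot)$, depend only on the fixed parameters of the problem. We put
\[
\eta:=4^{-n},
\]
and write $u=e^{\pm\ep}v$ for $e^{-\ep}v\leq u\leq e^{\ep}v$. Time means the number of bit operations. In statements about time we assume that the real parameters are rational or, more generally, that $b$ of their digits are available in time $b^{O(1)}$. For an open interval $I$, let $\D(I)$ be the open disc in $\mathbb C$ with diameter $I$.

\subsection{Gaussian estimates}
By self-similarity and the Borell--TIS inequality \cite[Theorem~2.1.1]{AT}, for every interval $I$ and $x>0$,
\begin{equation}\label{eq:borell}
\p\Big(\sup_{s,t\in I}|B(t)-B(s)|>x|I|^H\Big)\leq Ce^{-cx^2}.
\end{equation}

Let $\mu$ be a finitely supported signed measure. If its total mass is zero, then $\var\int B\dd\mu$ is a constant multiple of $\int|\hat\mu(\xi)|^2|\xi|^{-1-2H}\dd\xi$. For $f\in C_c^2(\R)$ put $\|f\|^2:=c_H\int|\xi|^{1+2H}|\hat f(\xi)|^2\dd\xi$. With a suitable $c_H$, Fourier inversion and the Cauchy--Schwarz inequality give
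\begin{equation}\label{eq:CM}
\Big(\int f\dd\mu\Big)^2\leq\|f\|^2\,\var\int B\dd\mu\qquad\text{whenever }f(0)=0.
\end{equation}
The restriction on the total mass is removed by adding an atom at $0$. Since $|\xi|^{1+2H}\leq\delta^{-1-2H}(1+\delta^4\xi^4)$, we also have
\begin{equation}\label{eq:sobolev}
\|f\|^2\leq C\delta^{-1-2H}\int\big(f^2+\delta^4(f'')^2\big)\dd t,\qquad\delta>0.
\end{equation}
Fix $\phi\in C^2_c((-\tfrac12,\tfrac12))$ with $\phi=1$ on $[-\tfrac14,\tfrac14]$. A translate of $\phi(\cdot/\delta)$ is called a \emph{bump of width $\delta$}. Its norm is at most $C\delta^{-H}$.

For a positive definite matrix $\Sigma$ we write $|v|_\Sigma^2:=v^\top\Sigma^{-1}v$. Let $\bt$ be a vector of distinct positive times and let $\Sigma$ be the covariance matrix of $B(\bt)$. Then \eqref{eq:CM} says that $\Sigma$ is invertible and that $|f(\bt)|_\Sigma\leq\|f\|$ whenever $f(0)=0$. Conditioning on $B(\bt)=v$ is always understood in the sense of Gaussian regression. If $\xi$ is centred and jointly Gaussian with $B$, then
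\begin{equation}\label{eq:regression}
|\e(\xi\mid B(\bt)=v)|\leq|v|_\Sigma\sqrt{\var\xi},\qquad\var(\xi\mid B(\bt)=v)\leq\var\xi.
\end{equation}

\subsection{Conditioning on the outside of an interval}
Let $I=(t_0,t_0+L)$ with $t_0\geq0$. For $t\in I$ define
\[
h_I(t):=\e\big(B(t)\mid B(s),\,s\notin I\big),\qquad\beta_I(t):=B(t)-h_I(t).
\]
The process $\beta_I$ is independent of $\{B(s):s\notin I\}$. As in \cite{Bis}, we put
\[
C_H^2:=\frac{\Gamma(\frac12+H)\Gamma(2-2H)}{2H\,\Gamma(\frac32-H)}.
\]

\begin{proposition}\label{prop:outside}
The following statements hold.
\begin{itemize}
\item[(i)] For $0<s\leq t<L$,
\[
\cov\big(\beta_I(t_0+s),\beta_I(t_0+t)\big)=\frac{(st)^{2H}}{C_H^2}\int_0^{1/t-1/L}x^{H-\frac12}\big(x+\tfrac1s-\tfrac1t\big)^{H-\frac12}\dd x.
\]
\item[(ii)] $h_I$ extends to a holomorphic $L^2(\p)$-valued function on $\D(I)$, and $\|h_I(\zeta)-B(t_0)\|_{L^2}\leq CL^H$ there.
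\item[(iii)] If $\bt$ consists of distinct points of $I$, then the covariance matrix $K$ of $\beta_I(\bt)$ is invertible, and $|f(\bt)|_K\leq\|f\|$ for all $f\in C^2_c(I)$.
\end{itemize}
\end{proposition}

\begin{proof}
The variable $\int\beta_I\dd\mu$ is an $L^2$-limit of variables $\int B\dd(\mu-\mu')$ with $\mu'$ finitely supported outside $I$. Hence, for $f\in C_c^2(I)$, inequality \eqref{eq:CM} holds with $\beta_I$ in place of $B$. This proves (iii).

Since $0\notin I$, we may condition on $B(s)-B(t_0)$, $s\notin I$, instead of $B(s)$, $s\notin I$. By stationarity of increments we can therefore take $t_0=0$. Let $w$ be a two-sided Brownian motion and consider the fBm of Mandelbrot \& van Ness \cite{MvN},
\[
W(u):=C_H^{-1}\int_\R k_u(s)\dd w(s),\qquad k_u(s):=(u-s)_+^{H-\frac12}-(-s)_+^{H-\frac12}.
\]
It is known that this representation is canonical, that is, $\{k_u:u\leq0\}$ spans $L^2(-\infty,0)$; cf.\ \cite{NP}. (The closed span is invariant under left shifts and contains $\int_{-\infty}^0e^uk_u\dd u$. The Fourier transform of this function is a multiple of the outer function $(-i\xi)^{1/2-H}/(1-i\xi)$, so the Beurling--Lax theorem applies.) Thus, for $u>0$, we have $W(u)=W_0(u)+W_1(u)$, where
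\[
W_0(u):=C_H^{-1}\int_0^u(u-s)^{H-\frac12}\dd w(s),\qquad W_1(u):=C_H^{-1}\int_{-\infty}^0k_u(s)\dd w(s),
\]
and $W_1(u)=\e(W(u)\mid W(v),v\leq0)$. For $s<0$ the kernel $k_u(s)$ is holomorphic in $\operatorname{Re}u>0$. When $|u|=1$ it is $O(1+|s|^{H-1/2})$ for $|s|\leq2$ and $O(|s|^{H-3/2})$ for $|s|>2$. By scaling, $W_1$ is holomorphic in the right half-plane, with $\|W_1(u)\|_{L^2}\leq C|u|^H$.

Comparing covariances, $|t|^{2H}B(1/t)$ is again an fBm. We may therefore assume that
\[
B(t)=|t|^{2H}\big(W(1/t-1/L)-W(-1/L)\big),\qquad t\neq0.
\]
The map $t\mapsto1/t-1/L$ sends $I$ onto $(0,\infty)$, $\D(I)$ onto the right half-plane, and $\R\setminus[0,L)$ onto $(-\infty,0]\setminus\{-1/L\}$. Moreover, $B(L)=-L^{2H}W(-1/L)$. So conditioning on the outside of $I$ is the same as conditioning on $\{W(v):v\leq0\}$, and
\[
\beta_I(t)=t^{2H}W_0(1/t-1/L),\qquad h_I(\zeta)=\zeta^{2H}\big(W_1(1/\zeta-1/L)-W(-1/L)\big).
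\]
The first identity gives (i). The second gives (ii), because $|\zeta|\leq L$ and $|1/\zeta-1/L|\leq2/|\zeta|$ on $\D(I)$.
\end{proof}

\subsection{Recombination of Gaussian functions}
Let $1\leq P\leq n^{O(1)}$ and $1\leq\kappa\leq O(\log n)$, and put
\begin{equation}\label{def:box}
\mathcal G:=\big\{x=(x_r)_{r\geq1}\in\R^{\mathbb N}:|x_r|\leq Pe^{-r/\kappa}\text{ for all }r\big\}.
\end{equation}
We consider functions on $\mathcal G$ of the form
\begin{equation}\label{eq:form}
f(x)=c_f\exp\Big(-\tfrac12\Big|u-\sum_{r\geq1}x_rv_r\Big|^2\Big),\qquad c_f>0,\quad|u|\leq P,\quad|v_r|\leq Pr^4.
\end{equation}
The vectors $u,v_r$, and the Euclidean space containing them, may depend on $f$.

\begin{lemma}\label{lem:recomb}
There is $M=\exp(O(\sqrt{n\log n}))$ with the following property. For any $f_1,\dots,f_N$ of the form \eqref{eq:form} and any $w_1,\dots,w_N\geq0$ there are $w_1',\dots,w_N'\geq0$, at most $M$ of them nonzero, such that
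\[
\sum_iw_i'f_i(x)=e^{\pm\eta}\sum_iw_if_i(x)\qquad\text{for all }x\in\mathcal G.
\]
\end{lemma}

\begin{proof}
Let $\tau\in(0,1)$ be specified below, and let $\mathcal X$ be the set of $x^0\in\mathcal G$ with $x_r^0\in\tau e^{-r/(2\kappa)}\mathbb Z$ for all $r$. Given $x\in\mathcal G$, rounding towards zero gives $x^0\in\mathcal X$ with $|x_r-x_r^0|\leq\tau e^{-r/(2\kappa)}$. For $f$ as in \eqref{eq:form} and complex $|\zeta|\leq\rho:=e^{1/(4\kappa)}$ put
\[
u^0:=u-\sum_rx_r^0v_r,\qquad d(\zeta):=\sum_r\zeta^r(x_r-x_r^0)v_r,\qquad F(\zeta):=f(x^0)\,e^{u^0\cdot d(\zeta)-\frac12d(\zeta)\cdot d(\zeta)},
\]
where the dot product is extended bilinearly. Then $F(1)=f(x)$, $|u^0|\leq CP^2\kappa^5$ and $|d(\zeta)|\leq C\tau P\kappa^5$. Hence we can fix $\tau$ with $1/\tau\leq n^{O(1)}$ so that the exponent in $F$ has modulus at most $1$. In particular, $|F(\zeta)|\leq ef(x^0)\leq e^2f(x)$. Points of $\mathcal X$ vanish in all coordinates $r>2\kappa\log(P/\tau)$, so $|\mathcal X|\leq\exp(O(\log^3n))$.

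Let $D:=\lceil8\kappa n\rceil$ and let $\mathcal I$ be the set of multi-indices $\alpha$ with $\sum_rr\alpha_r\leq D$. By \eqref{eq:partitions}, $|\mathcal I|\leq\exp(O(\sqrt{n\log n}))$. The Taylor polynomial of $F$ of degree $D$, evaluated at $\zeta=1$, equals
\[
\Pi f(x):=\sum_{\alpha\in\mathcal I}\gamma_\alpha(f,x^0)(x-x^0)^\alpha,\qquad\gamma_\alpha(f,x^0):=\frac{\partial^\alpha f(x^0)}{\alpha!}.
\]
Cauchy's estimate gives $|f(x)-\Pi f(x)|\leq e^2f(x)\rho^{-D}/(\rho-1)\leq\eta f(x)/8$. Replace each $\gamma_\alpha(f,x^0)$ by a rational number $\hat\gamma_\alpha(f,x^0)$ at distance at most $\eta f(x^0)/(8e|\mathcal I|)$. Since $|x_r-x^0_r|\leq1$, the resulting polynomial satisfies
\begin{equation}\label{eq:relative}
|f(x)-\hat\Pi f(x)|\leq\eta f(x)/4.
\end{equation}
By Carath\'eodory's theorem, the $M:=|\mathcal X||\mathcal I|$ linear equations
\begin{equation}\label{eq:LP}
\sum_iw_i'\,\hat\gamma_\alpha(f_i,x^0)=\sum_iw_i\,\hat\gamma_\alpha(f_i,x^0),\qquad x^0\in\mathcal X,\ \alpha\in\mathcal I,
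\end{equation}
have a nonnegative solution with at most $M$ nonzero entries. For this solution $\sum_iw_i'\hat\Pi f_i=\sum_iw_i\hat\Pi f_i$ on $\mathcal G$. All weights are nonnegative, so \eqref{eq:relative} completes the proof.
\end{proof}

\section{Main results}\label{s:main}

Let $S$ be an integer with $2\leq S\leq n^q$. Denote by $\mathcal A$ the class of holomorphic functions $g$ on $\D((\tfrac12,S+\tfrac12))$ which are real on the real axis and satisfy $|g|\leq n^q$. Write $\varphi_{\bt}$ for the density of the Gaussian vector $B_H(\bt)$.

\begin{theorem}\label{thm:cubature}
Fix $H\in(0,1)$ and $q\geq1$. There is a deterministic algorithm which, given $S$ and a sufficiently large $n$, runs in time $\exp(O(\sqrt{n\log n}))$ and returns rational weights $w_i>0$ and rational vectors $\bt_i,\bz_i$ of dimension at most $n^{O(1)}$, such that for every $g\in\mathcal A$,
\begin{equation}\label{eq:cubature}
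\Big|\p\big(B_H(t)<g(t)\text{ for all }t\in[1,S]\big)-\sum_iw_i\,\varphi_{\bt_i}\big(g(\bt_i)-\bz_i\big)\Big|\leq2^{-n}.
\end{equation}
\end{theorem}

The probability in \eqref{eq:cubature} refers to continuous time, and the number of terms is bounded by the running time. Rescaling the horizon and integrating over the height of the boundary, we obtain the result announced in the introduction.

\begin{theorem}\label{thm:constants}
Fix $H\in(0,1)$. Fix also $T\in(0,\infty)$ and $a\in\R$, or $T=\infty$ and $a>0$. Each of the following numbers can be computed with absolute error at most $2^{-n}$ by a deterministic algorithm in time $\exp(O(\sqrt{n\log n}))$:
\begin{itemize}
\item[(i)] the expected supremum $\mathscr M_H(T,a)$;
\item[(ii)] the ruin probability $\p\big(\sup_{t\in[0,T]}\{B_H(t)-at\}\geq y\big)$, for any fixed $y>0$;
\item[(iii)] the Pickands constant $\mathcal H_{2H}$.
\end{itemize}
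\end{theorem}

In particular, subtracting and adding $2^{-n}$ gives rigorous lower and upper bounds. Their gap tends to zero faster than any negative power of the time spent.

These are asymptotic statements. The constants in our proof are large and deteriorate as $H\downarrow0$. We have not implemented the algorithm and do not claim that it beats simulation at moderate accuracy. Whether time $n^{O(1)}$ is possible remains open.

\subsection{Secondary results}
Let $\tau_H(T,a)$ be the first time at which $B_H(t)-at$ attains its supremum over $[0,T]$, and let $\mathcal E_H(T,a):=\e\,\tau_H(T,a)$. An explicit formula for $\mathcal E_{1/2}(T,a)$ is given in \cite{Bis}.

\begin{corollary}\label{coro:location}
The conclusion of Theorem~\ref{thm:constants} also holds for $\mathcal E_H(T,a)$.
\end{corollary}

Theorem~\ref{thm:cubature} covers curved boundaries as well. For example, $g(t)=yt^H$ gives the distribution function of the supremum of the stationary process $e^{-Ht}B_H(e^t)$ over $[0,\log S]$.

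\section{Numerical scheme}\label{s:scheme}

In this section we describe the algorithm of Theorem~\ref{thm:cubature}. For $g\in\mathcal A$ let $Y:=g+B$. By symmetry, the probability in \eqref{eq:cubature} equals $\p(Y>0\text{ on }[1,S])$. The function $g$ appears in the analysis only, and the algorithm never uses it.

\subsection{Cells and configurations}
Put
\[
J:=\lceil2n/H\rceil,\qquad\Theta:=n^{q+2},\qquad\ell_j:=3^{-j},\qquad\theta_j:=\Theta\ell_j^H\ \ (0\leq j<J),\qquad\theta_J:=0.
\]
A \emph{cell of level $j$} is an interval $Q=[i\ell_j,(i+1)\ell_j)\subset[1,S)$ with $i\in\mathbb Z$. Its centre is denoted by $t_Q$. For a cell of level $j\in\{1,\dots,J\}$ let
\[
U_Q:=\begin{cases}(\theta_j,\theta_{j-1}]&\text{if $Q$ is the middle third of a cell of level $j-1$,}\\(\theta_j,2\theta_{j-1}]&\text{otherwise.}\end{cases}
\]
For a partition $\pi$ of $[1,S)$ into cells of levels in $\{1,\dots,J\}$, consider the event
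\[
E_\pi:=\{Y(t_Q)\in U_Q\text{ for all }Q\in\pi\}.
\]

\begin{proposition}\label{prop:partition}
The events $E_\pi$ are disjoint. There is an integer $m$ with $3S\leq m\leq n^{O(1)}$ such that, for all $g\in\mathcal A$,
\[
\Big|\p(Y>0\text{ on }[1,S])-\sum_{|\pi|\leq m}\p(E_\pi)\Big|\leq3^{-n}.
\]
\end{proposition}

We fix this $m$. A \emph{configuration} $\omega$ is a set of at most $m$ pairs $(Q,z_Q)$, where the cells $Q$ are disjoint, have levels in $\{1,\dots,J\}$, and $z_Q\in U_Q$. With $\bt=(t_Q)$ and $\bz=(z_Q)$, let
\[
p(\omega):=\varphi_{\bt}(g(\bt)-\bz),\qquad p(\emptyset):=1.
\]
This is the density of $Y(\bt)$ at $\bz$.

\subsection{The recursion}
A \emph{run} of level $j$ is a union $R$ of consecutive cells of level $j$. A configuration has \emph{type} $(j,R,k)$ if its cells form a partition of $R$ into $k$ cells of levels at least $j$. We only consider types with $1\leq|R|/\ell_j\leq k\leq m$. Let $\lambda_Q$ be the Lebesgue measure on $\{Q\}\times U_Q$, and define a measure on configurations of type $(j,R,k)$ by
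\[
\nu_j(R,k):=\sum_\pi\bigotimes_{Q\in\pi}\lambda_Q,
\]
where the sum is over all such partitions $\pi$ of $R$. Here and below, $\otimes$ is the product measure carried over by the union of configurations. Then
\begin{equation}\label{eq:target}
\sum_{|\pi|\leq m}\p(E_\pi)=\sum_{k\leq m}\int p\dd\nu_1([1,S),k).
\end{equation}
Either a partition contains no cell of level $j$, or it contains a leftmost one. If $R_Q^-$ and $R_Q^+$ are the parts of $R$ to the left and to the right of $Q$, this gives
\begin{equation}\label{eq:recursion}
\nu_j(R,k)=\nu_{j+1}(R,k)+\sum_{\substack{Q\subset R\\ \text{of level }j}}\ \sum_{k_1+k_2=k-1}\nu_{j+1}(R_Q^-,k_1)\otimes\lambda_Q\otimes\nu_j(R_Q^+,k_2).
\end{equation}
By convention, $\nu_j(\emptyset,0)$ is the unit mass at the empty configuration, and the measure is zero when no partition exists. In particular, $\nu_{J+1}(R,k)=0$ for $R\neq\emptyset$.

\subsection{Short lists}
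Fix a type $(j,R,k)$. Let $I=(t_0,t_0+L)$ be the set of points at distance less than $\ell_j/2$ from $R$, and $I'$ the set of points at distance at most $\ell_j/4$ from $R$. Note that $I\subset(\tfrac56,S+\tfrac16)$ and $2\ell_j\leq L\leq(m+1)\ell_j$. Put
\[
\psi(\zeta):=\log\frac{\zeta-t_0}{t_0+L-\zeta},\qquad\sigma:=\log(4L/\ell_j-1),\qquad\kappa:=2\log(4m+3).
\]
Then $1\leq\sigma\leq\kappa/2$. The function $\psi$ maps $\D(I)$ conformally onto the strip $\{|\operatorname{Im}|<\pi/2\}$, and $I'$ onto $[-\sigma,\sigma]$. With $\cheb_r$ denoting the Chebyshev polynomials, define
\[
e_r(t):=\ell_j^H\,\cheb_{r-1}(\psi(t)/\sigma),\qquad t\in I',\ r\geq1.
\]
For $\omega$ of type $(j,R,k)$ let $K$ be the covariance matrix of $\beta_I(\bt)$, and let
\begin{equation}\label{def:f}
f_\omega(x):=\det(2\pi K)^{-1/2}\exp\Big(-\tfrac12\Big|\bz-\sum_{r\geq1}x_re_r(\bt)\Big|_K^2\Big).
\end{equation}
These functions have the form \eqref{eq:form}, by Lemma~\ref{lem:apriori} below. We use the box $\mathcal G$ with the above $\kappa$ and with $P$ from Lemma~\ref{lem:local}.

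A \emph{list} is a finitely supported positive measure on configurations. We first replace each $\lambda_Q$ by the list $\tilde\lambda_Q$ of $n^{O(1)}$ points constructed in Lemma~\ref{lem:leaf}. We then compute lists $\tilde\nu_j(R,k)$, for $j=J,J-1,\dots,1$ and in order of increasing $|R|$, in three steps.
\begin{itemize}
\item[(a)] Form the right-hand side of \eqref{eq:recursion}, with $\tilde\nu$ and $\tilde\lambda$ in place of $\nu$ and $\lambda$.
\item[(b)] Apply Lemma~\ref{lem:recomb} to the functions $f_\omega$ and the weights of this list. At most $M$ configurations remain.
\item[(c)] Round the weights down to multiples of $2^{-10\Lambda}$, where $\Lambda=n^{O(1)}$ is the integer from Lemma~\ref{lem:apriori}.
\end{itemize}
Translation by a multiple of $\ell_{j-1}$ preserves the cells of level at least $j$ and their sets $U_Q$. By Proposition~\ref{prop:outside}(i), it also preserves the functions $f_\omega$. We therefore compute one list for each translation class and use it for all members of the class. There are at most $3Jm^2$ classes. The output of the algorithm is the list $\sum_{k\leq m}\tilde\nu_1([1,S),k)$.

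An \emph{environment} for the type $(j,R,k)$ is a configuration $\omega'$, possibly empty, which has at most $m-k$ cells, all of them disjoint from $R$ and with centres outside $I$. The next result says that no environment can tell a list from the measure it replaces.

\begin{proposition}\label{prop:lists}
For every $g\in\mathcal A$, every type $(j,R,k)$ and every environment $\omega'$,
\[
\int p(\omega\cup\omega')\,\tilde\nu_j(R,k)({\rm d}\omega)=e^{\pm3k(J+2-j)\eta}\int p(\omega\cup\omega')\,\nu_j(R,k)({\rm d}\omega).
\]
\end{proposition}

\section{Proofs}\label{s:proofs}

All estimates in this section are uniform in $g\in\mathcal A$. By Cauchy's inequalities, $|g'|\leq3n^q$ and $|g''|\leq18n^q$ on $\D((\tfrac56,S+\tfrac16))$. We begin by showing that a positive path has few low points at any scale.

\begin{lemma}\label{lem:few}
There is $N_*\leq n^{O(1)}$ such that for $0\leq j<J$,
\[
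\p\big(Y>0\text{ on }[1,S],\text{ and }Y(t_Q)\leq\theta_j\text{ for more than $N_*$ cells $Q$ of level }j\big)\leq4^{1-n}.
\]
\end{lemma}

\begin{proof}
Let $A\leq n^{O(1)}$ be a positive integer to be chosen, and let $\delta:=A\ell_j$. If $\delta>1$, then there are at most $SA$ cells of level $j$. Assume that $\delta\leq1$. Cover $[1,S)$ by consecutive blocks of $A$ cells, the last one possibly incomplete, and consider only the blocks of one parity. Let $\phi_i$ be the bump of width $2\delta$ which equals $1$ on the $i$-th of these blocks. These bumps have disjoint supports and vanish at $0$. By \eqref{eq:sobolev}, $\|\sum_ia_i\phi_i\|^2\leq C\delta^{-2H}\sum_ia_i^2$. Hence \eqref{eq:CM} gives a constant $c_0>0$ such that, with $s:=c_0\delta^H$,
\[
s^2\sum_i\Big(\int\phi_i\dd\mu\Big)^2\leq\var\int B\dd\mu.
\]
At the centres of the cells of level $j$ we may therefore write $Y=Y'+s\sum_i\xi_i\phi_i$, where the $\xi_i$ are independent standard normal variables, independent of $Y'$. Choose $A$ so that $\gamma:=\theta_j/s=\Theta/(c_0A^H)\leq1/(4n)$.

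Condition on $Y'$, and let $-s\alpha_i$ be its minimum over the centres in the $i$-th block. Positivity of $Y$ implies $\xi_i>\alpha_i$ for all $i$. The $i$-th block contains a centre with $Y\leq\theta_j$ if and only if $\xi_i\leq\alpha_i+\gamma$. Let $N$ be the number of such blocks and $\Phi$ the standard normal distribution function. Then
\[
\e\big(2^N\mathbf 1\{\xi_i>\alpha_i\text{ for all }i\}\mid Y'\big)=\prod_i\big(1+\Phi(\alpha_i+\gamma)-2\Phi(\alpha_i)\big).
\]
On $[-n-1,\infty)$ we have $(\log\Phi)'\leq n+2$. Consequently $\Phi(\alpha+\gamma)\leq2\Phi(\alpha)+\Phi(-n)$ for every real $\alpha$. There are $e^{O(n)}$ blocks, so the product is at most $(1+\Phi(-n))^{e^{O(n)}}\leq2$. By Markov's inequality, the event that $Y$ is positive and $N>2n$ has probability at most $2\cdot4^{-n}$. Adding the two parities proves the lemma with $N_*:=A\max(4n,S)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
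If $\pi\neq\pi'$, then some cell $Q$ of one partition, say of $\pi$ and of level $j$, is strictly subdivided in the other. The cell $Q'\in\pi'$ containing $t_Q$ is a middle third, has centre $t_Q$, and has level greater than $j$. Thus $U_{Q'}\subset(0,\theta_j]$ is disjoint from $U_Q$, and $E_\pi\cap E_{\pi'}=\emptyset$.

Let $\Omega_0$ be the event that $|B|\leq nS^H$ on $[0,S]$ and that, for all $j\leq J$, the oscillation of $B$ on each cell of level $j$ is at most $n\ell_j^H$. There are $e^{O(n)}$ cells, so \eqref{eq:borell} gives $\p(\Omega_0^c)\leq e^{-cn^2}$. On $\Omega_0$ we have $Y\leq\theta_0$ on $[1,S]$, and the oscillation of $Y$ on each cell of level $j$ is at most $\Theta\ell_j^H$.

Suppose that $\Omega_0$ occurs and that $Y>0$ on $[1,S]$. Starting from level $0$, split a cell $Q$ of level $j<J$ into thirds whenever $Y(t_Q)\leq\theta_j$. All cells of level $0$ are split. Let $\pi$ be the final partition and let $Q\in\pi$ have level $j$. Then $Y(t_Q)>\theta_j$. The parent of $Q$ was split, so $Y(t_Q)\leq2\theta_{j-1}$, and $Y(t_Q)\leq\theta_{j-1}$ if $Q$ is its middle third. Hence $E_\pi$ occurs. By Lemma~\ref{lem:few}, $|\pi|\leq m:=3JN_*$ outside an event of probability $J4^{1-n}$.

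Conversely, suppose that $\Omega_0\cap E_\pi$ occurs. Then $Y>0$ on the closures of the cells of $\pi$ of level less than $J$, and $Y>-\Theta\ell_J^H\geq-\Theta9^{-n}$ on the others. Take $\chi\in C_c^2((0,\infty))$ with $\chi=1$ on $[1,S]$ and $\|\chi\|\leq C\sqrt S$. By \eqref{eq:CM}, $B$ has the law of $B'+\xi\chi/\|\chi\|$, where $\xi$ is standard normal and independent of the continuous Gaussian process $B'$. So $\min_{[1,S]}Y$ has a density bounded by $C\sqrt S$, and
\[
\p\Big(-\Theta9^{-n}<\min_{[1,S]}Y\leq0\Big)\leq C\sqrt S\,\Theta\,9^{-n}.
\]
The three error terms add up to less than $3^{-n}$.
\end{proof}

The height attached to a cell is at most a polynomial multiple of the typical fluctuation of $B$ on that cell. This yields the following bounds, which hold for \emph{every} configuration. For this reason it does not matter which configurations survive step (b).

\begin{lemma}\label{lem:apriori}
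There is an integer $\Lambda$ with $n^2\leq\Lambda\leq n^{O(1)}$ such that the following holds. Let $\omega$ be a nonempty configuration and let $\Sigma$ be the covariance matrix of $B(\bt)$.
\begin{itemize}
\item[(i)] The eigenvalues of $\Sigma$ lie in $[e^{-Cn},e^{Cn}]$. Moreover, $|\bz-g(\bt)|_\Sigma\leq\Lambda$ and $|\log p(\omega)|\leq\Lambda$.
\item[(ii)] If $\omega$ has type $(j,R,k)$, then the eigenvalues of $K$ lie in $[e^{-Cn},e^{Cn}]$. Moreover, $|\bz|_K\leq\Lambda$ and $|e_r(\bt)|_K\leq\Lambda r^4$ for all $r\geq1$.
\item[(iii)] Every nonzero measure $\nu_j(R,k)$ has total mass in $[e^{-\Lambda},e^\Lambda]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi_Q$ be the bump of width $|Q|$ centred at $t_Q$. The cells are disjoint, so any vector $v=(v_Q)$ equals $\sum_Qv_Q\phi_Q(\bt)$. By \eqref{eq:CM} and Proposition~\ref{prop:outside}(iii),
\[
\max(|v|_\Sigma,|v|_K)\leq C\sum_Q|v_Q|\,|Q|^{-H}.
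\]
This bounds the eigenvalues from below, and the trace bounds them from above. Since $0<z_Q\leq6\Theta|Q|^H$, it also shows that $|\bz|_\Sigma$ and $|\bz|_K$ are at most $Cm\Theta$. Multiplying $g$ by a cutoff which equals $1$ on $[1,S]$ and is supported in $(\tfrac56,S+\tfrac16)$, we get $|g(\bt)|_\Sigma\leq Cn^q\sqrt S$ from \eqref{eq:sobolev}. The bound on $\log p(\omega)$ follows.

On $I'$ we have $|\psi'|\leq8/\ell_j$ and $|\psi''|\leq32/\ell_j^2$. Let $\chi$ be a cutoff which equals $1$ on $R$, is supported in $I'$, and satisfies $|\chi^{(i)}|\leq C\ell_j^{-i}$ for $i\leq2$. By \eqref{eq:markov}, $|\chi e_r|+\ell_j^2|(\chi e_r)''|\leq C\ell_j^Hr^4$. Now \eqref{eq:sobolev} with $\delta=\ell_j$ gives $|e_r(\bt)|_K\leq\|\chi e_r\|\leq C\sqrt m\,r^4$.

Finally, there are at most $e^{O(nm)}$ partitions, and each $U_Q$ has length in $[e^{-Cn},2\Theta]$. This proves (iii).
\end{proof}

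The next lemma links the densities $p$ to the functions $f_\omega$, which involve neither the environment nor the boundary.

\begin{lemma}\label{lem:local}
There is $P$ with $\Lambda\leq P\leq n^{O(1)}$ such that the following holds. For every type $(j,R,k)$ and every environment $\omega'$ there is a finite positive measure $\mathbb Q$ on the box $\mathcal G$ such that, for all $\omega$ of this type,
\[
p(\omega\cup\omega')=e^{\pm\eta/2}\int_{\mathcal G}f_\omega(x)\,\mathbb Q({\rm d}x).
\]
\end{lemma}

\begin{proof}
Let $h:=g+h_I$, so that $Y=\beta_I+h$ on $I$. By Proposition~\ref{prop:outside}(ii), the function $u\mapsto h(\psi^{-1}(\sigma u))$ is holomorphic in $\{|\operatorname{Im}u|<\pi/(2\sigma)\}$. This strip contains the ellipse with foci $\pm1$ and minor semi-axis $\sinh(1/\sigma)$, because $\sigma\geq1$ and $\sinh1<\pi/2$. By \eqref{eq:chebyshev},
\[
h(t)=\sum_{r\geq1}X_re_r(t),\qquad t\in I',
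\]
where $X=(X_r)$ is a real Gaussian sequence determined by $\{B(s):s\notin I\}$.

Let $\bt',\bz'$ be the centres and heights of $\omega'$, and let $\p'$ be the conditional law of $X$ given $Y(\bt')=\bz'$. The points $\bt'$ lie outside $I$, so $\beta_I$ is independent of $(X,Y(\bt'))$. Hence $p(\omega\cup\omega')=p(\omega')\int f_\omega\dd\p'$, and Bayes' formula gives
\begin{equation}\label{eq:bayes}
p(\omega')\int_{\mathcal G}f_\omega\dd\p'=p(\omega\cup\omega')\;\p\big(X\in\mathcal G\mid Y(\bt)=\bz,\ Y(\bt')=\bz'\big).
\end{equation}
We take for $\mathbb Q$ the restriction of $p(\omega')\p'$ to $\mathcal G$. It remains to show that the conditional probability in \eqref{eq:bayes} is at least $1-e^{-n^2}$.

Let $t_1$ be one of the centres of $\omega$, and write
\[
h(\zeta)=Y(t_1)+\big(g(\zeta)-g(t_1)\big)+\big(h_I(\zeta)-B(t_1)\big),\qquad\zeta\in\D(I).
\]
Under the conditioning, the first term is a constant in $(0,6\Theta\ell_j^H]$. The second has modulus at most $3n^qL\leq3n^q(m+1)\ell_j^H$. The third is centred Gaussian before conditioning, with $L^2$-norm at most $CL^H\leq Cm\ell_j^H$. We apply \eqref{eq:chebyshev} to each term, and then \eqref{eq:regression} with Lemma~\ref{lem:apriori}(i) for the configuration $\omega\cup\omega'$. It follows that the conditional mean and the conditional standard deviation of $X_r$ are, in absolute value, at most
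\[
n^{O(1)}e^{-r/\sigma}\leq n^{O(1)}e^{-2r/\kappa}.
\]
So, for a suitable $P\leq n^{O(1)}$, the conditional probability that $|X_r|>Pe^{-r/\kappa}$ is at most $2\exp(-n^2e^{2r/\kappa})$. Since $\kappa=O(\log n)$, the sum over $r\geq1$ is at most $e^{-n^2}$.
\end{proof}

\begin{lemma}\label{lem:leaf}
For each cell $Q$ of level $j\in\{1,\dots,J\}$ one can compute in time $n^{O(1)}$ a list $\tilde\lambda_Q$ on $\{Q\}\times U_Q$, with rational heights and weights depending only on $j$ and $U_Q$, such that
\[
\int p(\omega\cup\omega')\,\tilde\lambda_Q({\rm d}\omega)=e^{\pm\eta}\int p(\omega\cup\omega')\,\lambda_Q({\rm d}\omega)
\]
for every configuration $\omega'$ with fewer than $m$ cells, all disjoint from $Q$.
\end{lemma}

\begin{proof}
As a function of the height $z\in U_Q$, the integrand is a constant multiple of $F(z):=\exp(-\tfrac12|u+zv|_\Sigma^2)$. By Lemma~\ref{lem:apriori} and its proof, $|u+zv|_\Sigma\leq\Lambda$ on $U_Q$ and $|v|_\Sigma\leq C\ell_j^{-H}$. Divide $U_Q$ into $n^{O(1)}$ pieces of equal length $s\leq c\ell_j^H/\Lambda$. If $c$ is small and $z_0$ is the midpoint of a piece, then the exponent differs from its value at $z_0$ by at most $1$ on the complex disc $|z-z_0|\leq2s$. On the piece, $F$ is therefore within $C16^{-n}F(z_0)$ of its Taylor polynomial of degree $2n-1$, and $F\geq F(z_0)/e$. The $n$-point Gauss--Legendre rule has positive weights and integrates this polynomial exactly. Applied on each piece, it has relative error at most $C16^{-n}$.

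The weights are at least $e^{-O(n)}$, the nodes are at distance at least $e^{-O(n)}$ from the ends of $U_Q$, and $|(\log F)'|\leq e^{O(n)}$ on $U_Q$. Rounding nodes and weights to $n^2$ binary places therefore gives the required list.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lists}]
We use induction in the order in which the lists are computed. Let $\omega'$ be an environment for $(j,R,k)$, and consider a product term in \eqref{eq:recursion}. Fix configurations for two of its three factors and join them to $\omega'$. The centre $t_Q$ is at distance $\ell_j/2$ from $R_Q^-$ and from $R_Q^+$, and the centres of $\omega'$ are at distance at least $\ell_j/2$ from $R$. Hence the result is an environment for the remaining factor or, if that factor is $\lambda_Q$, a configuration as in Lemma~\ref{lem:leaf}. We can thus replace the three factors by their lists, one at a time. This changes the integral of $p(\cdot\cup\omega')$ by a factor $e^{\pm\ep_1}$, where
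\[
\ep_1=3(k-1)(J+2-j)\eta+\eta.
\]
Likewise, $\omega'$ is an environment for $(j+1,R,k)$, and replacing the first term of \eqref{eq:recursion} costs a factor $e^{\pm\ep_2}$ with $\ep_2=3k(J+1-j)\eta$. All terms are nonnegative, so step (a) costs $e^{\pm\max(\ep_1,\ep_2)}$. Since $k\geq1$ and $J+2-j\geq2$,
\[
\max(\ep_1,\ep_2)+3\eta\leq3k(J+2-j)\eta.
\]

In step (b) we use Lemma~\ref{lem:local}, then Lemma~\ref{lem:recomb} under the integral with respect to $\mathbb Q$, and then Lemma~\ref{lem:local} again. This costs a factor $e^{\pm2\eta}$.

It remains to show that step (c) costs at most $e^{\pm\eta}$. If $\nu_j(R,k)=0$, then the list is empty. Otherwise, the above and Lemma~\ref{lem:apriori} show that the integral before rounding is at least $e^{-2\Lambda-1}$. Rounding lowers it by at most $M2^{-10\Lambda}e^\Lambda$, which is less than $\tfrac12\eta e^{-2\Lambda-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubature}]
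Let $w_i$, $\bt_i$ and $\bz_i$ be the weights, centres and heights in the output list. The right-hand side of \eqref{eq:target} is at most $1$, because the events $E_\pi$ are disjoint. By Proposition~\ref{prop:partition} and by Proposition~\ref{prop:lists} with $\omega'=\emptyset$, the left-hand side of \eqref{eq:cubature} is at most
\[
3^{-n}+e^{3m(J+1)\eta}-1\leq2^{-n}.
\]

We now bound the running time. Proposition~\ref{prop:lists} with $\omega'=\emptyset$ and Lemma~\ref{lem:apriori} show that all stored weights are at most $e^{3\Lambda+1}$. By step (c) they have $n^{O(1)}$ digits. Step (a) produces at most $M^2n^{O(1)}$ configurations, each described by $n^{O(1)}$ digits. Step (b) takes time $M^{O(1)}$; the details are in Appendix~\ref{a:calc}. There are at most $3Jm^2$ lists, so the total time is $M^{O(1)}=\exp(O(\sqrt{n\log n}))$.
\end{proof}

To pass to infinite horizons we use a standard estimate. For fixed $b>0$ and $\gamma>H$ let $V_T:=\sup_{t\geq T}\{B(t)-bt^\gamma\}$. On $[2^iT,2^{i+1}T]$ we bound $B$ by its supremum over $[0,2^{i+1}T]$, and the drift by its value at $2^iT$. Applying \eqref{eq:borell} and summing over $i\geq0$ gives
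\begin{equation}\label{eq:tail}
\p(V_T\geq0)+\e\max(V_T,0)\leq C\exp(-cT^{2\gamma-2H}),\qquad T\geq1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
Replacing $n$ by a constant multiple of $n$ does not affect the bound on the running time. So it is enough to obtain the error $n^{O(1)}2^{-n}$. By \eqref{eq:tail} with $\gamma=1$, an infinite horizon in (i) or (ii) may be replaced by an integer horizon $T\leq n^{O(1)}$.

(i) By self-similarity, stationarity of increments and $\e B(1)=0$,
\begin{equation}\label{eq:shift}
\mathscr M_H(T,a)=T^H\,\e G,\qquad G:=\sup_{t\in[1,2]}\{B(t)-g_0(t)\},\qquad g_0(t):=aT^{1-H}(t-1).
\end{equation}
Let $F(y):=\p(G<y)$ and $y_*:=n+\max_{[1,2]}|g_0|$. By \eqref{eq:borell},
\[
\e G=y_*-\int_{-y_*}^{y_*}F(y)\dd y+O(e^{-cn^2}).
\]
Take $S=2$ and a sufficiently large $q$. Then $y+g_0\in\mathcal A$ for all $|y|\leq y_*$, so a single formula \eqref{eq:cubature} approximates $F$ uniformly on this range. Each of its terms is the exponential of a concave quadratic polynomial in $y$. Its integral is expressed by error functions and can be evaluated in time $n^{O(1)}$.

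(ii) Choose an integer $S\leq n^{O(1)}$ such that $\delta:=T/S$ satisfies $n\delta^H+|a|\delta<y$. By \eqref{eq:borell}, the level $y$ is reached during $[0,\delta]$ with probability at most $Ce^{-cn^2}$. By self-similarity, the probability that it is not reached during $[\delta,T]$ is the one in \eqref{eq:cubature} with $g(t)=\delta^{-H}(y+a\delta t)$. We choose $S$ to be a power of $n$, so that $g\in\mathcal A$ for large $q$.

(iii) Let $Z(t):=\sqrt2B(t)-|t|^{2H}$ and $\mathcal H(T):=\e\sup_{[0,T]}e^Z$. By \cite[Corollary~1]{DY}, we have $\e\sup_{[s,s+T]}e^Z=\mathcal H(T)$ for every $s$. Therefore
\[
\Delta(T):=\mathcal H(T+1)-\mathcal H(T)=\e\Big(\sup_{[0,1]}e^Z-\sup_{[1,T+1]}e^Z\Big)_+.
\]
This function is nonincreasing, and Ces\`aro summation shows that its limit is $\mathcal H_{2H}$. On the event $\{\sup_{t\geq T}Z(t)\leq-T^{2H}/2\}$, the random variable under the expectation differs from its limit by at most $e^{-T^{2H}/2}$. By \eqref{eq:tail} with $\gamma=2H$, the complementary event has probability at most $Ce^{-cT^{2H}}$. Since $\sup_{[0,1]}e^Z$ is square integrable,
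\[
0\leq\Delta(T)-\mathcal H_{2H}\leq Ce^{-cT^{2H}}.
\]
It thus suffices to compute $\mathcal H(T)$ for two consecutive integers $T$ with $T^{2H}$ of order $n$.

Put $\lambda:=\sqrt2\,T^H$, which is of order $\sqrt n$. Define $G$ and $F$ as in (i), now with $g_0(t):=\lambda t^{2H}/2$. Shifting the horizon to $[T,2T]$ and rescaling gives
\[
\mathcal H(T)=\e e^{\lambda G}=\int_\R\lambda e^{\lambda y}\big(1-F(y)\big)\dd y.
\]
For $y>0$ we have $1-F(y)\leq Ce^{-cy^2}$. So the range $|y|>A\sqrt n$ contributes at most $2^{-n}$, provided that the constant $A$ is large. On the remaining range, $\lambda e^{\lambda y}\leq e^{O(n)}$. The function $g_0$ is holomorphic and $O(\sqrt n)$ on $\D((\tfrac12,\tfrac52))$. We apply Theorem~\ref{thm:cubature} with $S=2$ and with a large constant multiple of $n$ in place of $n$, and integrate term by term as in (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:location}]
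We have $\tau_H(T,a)=\tau_H(\infty,a)$ unless $\tau_H(\infty,a)>T$. By \eqref{eq:tail}, $\p(\tau_H(\infty,a)>s)\leq C\exp(-cs^{2-2H})$. So we may again assume that $T\leq n^{O(1)}$. Let
\[
G_b:=\sup_{t\in[1,2]}\{B(t)-b(t-1)\},\qquad u(b):=\e G_b=\mathscr M_H(1,b).
\]
The function $u$ is convex, and $-\mathcal E_H(1,b)$ is a subgradient at $b$. By \eqref{eq:CM}, the function $t-1$ agrees on $[1,2]$ with an element of the Cameron--Martin space of $B$. Hence $u(b+\ep)=\e(G_b\exp(-\ep\xi-\tfrac12\ep^2\var\xi))$ for a fixed centred Gaussian variable $\xi$. It follows that $u$ is smooth, with $|u''(b)|\leq C(1+|b|)$, and that $\mathcal E_H(T,a)=-Tu'(aT^{1-H})$. A difference quotient with step $4^{-n}$, formed from two values of $u$ computed with error $16^{-n}$, gives the result.
\end{proof}

\appendix

\section{Special functions}\label{a:special}

\subsubsection*{Chebyshev polynomials}
The polynomials $\cheb_r(\cos\vartheta):=\cos r\vartheta$ satisfy
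\begin{equation}\label{eq:markov}
|\cheb_r|\leq1,\qquad|\cheb_r'|\leq r^2,\qquad|\cheb_r''|\leq r^4\qquad\text{on }[-1,1].
\end{equation}
Let $F$ be holomorphic, with values in a Hilbert space and norm at most $F_0$, inside the ellipse with foci $\pm1$ and minor semi-axis $\sinh s$. Then
\begin{equation}\label{eq:chebyshev}
F=\sum_{r\geq0}c_r\cheb_r\ \text{ on }[-1,1],\qquad\|c_r\|\leq2F_0e^{-rs}.
\end{equation}
The scalar case is \cite[Theorem~8.1]{Trefethen}, and the general case follows by taking inner products.

\subsubsection*{Gauss--Legendre quadrature}
The $n$-point rule on $[-1,1]$ is exact for polynomials of degree less than $2n$. Its weights, and the distances of its nodes from $\pm1$, are at least $cn^{-2}$. The nodes are the zeros of a Legendre polynomial, so nodes and weights can be computed to $b$ digits in time $(nb)^{O(1)}$.

\subsubsection*{Partitions}
The number of partitions of an integer $d$ is at most $e^{\pi\sqrt{2d/3}}$; see \cite[Theorem~14.5]{Apostol}. Hence
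\begin{equation}\label{eq:partitions}
\#\Big\{\alpha:\sum_{r\geq1}r\alpha_r\leq D\Big\}\leq(D+1)\,e^{\pi\sqrt{2D/3}}.
\end{equation}

\section{Calculations}\label{a:calc}

We verify that step (b) takes time $M^{O(1)}$. We use the standard fact that elementary functions and the Gamma and error functions can be evaluated in polynomial time on the ranges that occur.

\subsubsection*{Covariances}
By Proposition~\ref{prop:outside}(i), the entries of $K$ reduce to integrals
\[
\int_0^ux^{H-\frac12}(x+v)^{H-\frac12}\dd x,
\]
where $u$ and $v$ are rational and lie in $[e^{-Cn},e^{Cn}]$. On the diagonal $v=0$, and the integral is elementary. Otherwise, split $[0,u]$ into $[0,\min(u,v/2)]$ and $O(n)$ intervals $[x_0,x_1]$ with $x_1\leq2x_0$. On the first interval expand $(x+v)^{H-1/2}$ in powers of $x/v$. On the others expand the integrand about the midpoint. All these series converge at a fixed geometric rate and can be integrated term by term. So $K$ can be computed to $b$ digits in time $(nb)^{O(1)}$. By the eigenvalue bounds in Lemma~\ref{lem:apriori}, the same is true of $K^{-1}$ and $\det K$, and likewise of $\Sigma^{-1}$ and $\det\Sigma$.

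\subsubsection*{Taylor coefficients}
Write \eqref{def:f} in the form \eqref{eq:form}, with $u=K^{-1/2}\bz$ and $v_r=K^{-1/2}e_r(\bt)$. Only the inner products of these vectors are needed, and only for $r\leq n^{O(1)}$. In the notation of the proof of Lemma~\ref{lem:recomb}, the coefficients $\gamma_\alpha=\gamma_\alpha(f,x^0)$ satisfy $\gamma_0=f(x^0)$ and, whenever $\alpha_r\geq1$,
\[
\alpha_r\gamma_\alpha=(u^0\cdot v_r)\,\gamma_{\alpha-\mathbf 1_r}-\sum_{s\leq D}(v_r\cdot v_s)\,\gamma_{\alpha-\mathbf 1_r-\mathbf 1_s}.
\]
Here $\mathbf 1_r$ is the $r$-th unit multi-index, and coefficients with a negative index are zero. This recursion has depth at most $D$, its coefficients are bounded by $n^{O(1)}$, and $|\log f(x^0)|\leq n^{O(1)}$. Working with $n^{O(1)}$ digits therefore produces rational numbers $\hat\gamma_\alpha$ of the required accuracy.

\subsubsection*{The linear system}
System \eqref{eq:LP} has $M$ equations, at most $M^2n^{O(1)}$ unknowns, and rational coefficients with $n^{O(1)}$ digits. A basic nonnegative solution has at most $M$ nonzero entries. Such a solution can be found exactly in polynomial time by linear programming; see \cite[Chapters~13--14]{Schrijver}.

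\end{document}
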